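\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\R{\mathbb{R}}
\newcommand\Li{\mathcal{L}}

\title{Consistent sets of lines from the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Bukh, Goaoc, Hubard and Trager proved that $k+1$ families of
  concurrent lines can be $k$-consistent although no point lies on a
  line of every family. We give a short proof of their theorem that uses
  only the pigeonhole principle and the Chinese remainder theorem.
\end{abstract}

\section{Introduction}

A silhouette seen by a pinhole camera determines a family of lines
through the pinhole. Several silhouettes come from a common object when
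each of these lines contains a point that lies on a line of every other
family. Trager, Hebert and Ponce~\cite{THP} studied when this can be
checked on a few silhouettes at a time. Bukh, Goaoc, Hubard and
Trager~\cite{BGHT} showed that in general it cannot: every $k$ out of
$k+1$ silhouettes may come from a common object while no point of space
is compatible with all of them. This note gives a simpler proof of that
result.

\paragraph{Problem statement.}

Let $\Li = \Li_0 \cup \Li_1 \cup \dots \cup \Li_k$ be a finite set of
lines in $\R^d$, partitioned into $k+1$ \emph{color classes}. We follow
the terminology of~\cite{BGHT}.

\begin{definition}
  For a set $S$ of colors, an \emph{$S$-incidence} is a set of lines of
  $\Li$ through a common point, among which every color of $S$ occurs.
  It is also called an \emph{$|S|$-incidence}. We call $\Li$
  \emph{$k$-consistent} if, whenever $|S|=k$, each line whose color is
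  in $S$ takes part in an $S$-incidence.
\end{definition}

\noindent
The task is to build, for every $k\ge3$, arbitrarily large $k$-consistent
sets with concurrent color classes and no $(k+1)$-incidence.

\subsection{Results}

\paragraph{A construction from $k-1$ primes.}

We reprove the main theorem of~\cite{BGHT} for all values of its
parameters (Theorem~\ref{t:main}). In the plane, our lines of color $i$
pass through $(0,i)$ and have integer slopes. We fix $k-1$ primes larger
than $k$ and impose one rule:
\begin{quote}
  \emph{a slope of color $0$ is divisible by none of these primes, and
    a slope of any other color is divisible by exactly one of them.}
\end{quote}
The slopes at a $(k+1)$-incidence would form an arithmetic progression.
Two of the $k$ nonzero colors would share a prime, and that prime would
then divide the slope of color $0$. If one nonzero color is left out,
there is a prime for each of the others. If color $0$ is left out, a
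single prime can serve them all.

\begin{example}
  Take $k=3$ and the primes $5$ and $7$. The progressions
  \[ (\underline{5},40,75,110), \quad (1,\underline{3},5,7), \quad
     (1,10,\underline{19},28), \quad (1,25,49,\underline{73}) \]
  obey the rule except at the underlined term.
\end{example}

\paragraph{Smaller configurations.}

If the color classes are allowed to have different sizes, the same proof
gives examples with $2^{O(k\log k)}$ lines in any fixed dimension
(Proposition~\ref{p:few}). The explicit examples of~\cite{BGHT} have at
least $2^{k^2-k-1}$ lines per color. For $k=3$, theirs remain the smaller
ones.

\subsection{Related work}

\paragraph{Earlier proofs.}

We know of two proofs, both in~\cite{BGHT}. Each selects axis-parallel
lines of a grid in $\R^{k+1}$, and then applies a projective
transformation and a generic projection. The first selects at random.
The second, which is the simpler one, labels each coordinate by a vector
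of $(\mathbb{Z}/p\mathbb{Z})^{k-1}$ and selects through an unsolvable
system of $k+1$ linear equations. Both exclude $(k+1)$-incidences in the
grid only, and rely on genericity to ensure that the projection creates
none.

We keep two ideas from that paper: a line of color $i$ is described by a
tuple whose $i$th entry is free to vary, and lines are selected by
congruences. Our selection rule is different, and so is the reason why it
works. A pigeonhole argument replaces the linear system. As this argument
looks only at slopes in the plane, no genericity is needed to exclude
$(k+1)$-incidences.

\paragraph{Arithmetic and discrete geometry.}

The forms $\sum_r (r-i)w_r$ used below make an arithmetic progression
whose $i$th term omits the $i$th variable. We borrow them from the
deduction of Szemer\'edi's theorem from hypergraph removal, due to Frankl
and R\"odl~\cite{FR}; see also~\cite{CFZ}. Using the Chinese remainder
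theorem to place primes at prescribed terms of a progression is a
classical device, familiar from constructions of long gaps between
primes. For the uncolored dual problem, on collinear $k$-tuples with no
$k+1$ collinear points, see Solymosi and Stojakovi\'c~\cite{SS}. No
result from these papers is used here.

\section{Arithmetic construction}
\label{s:arith}

Here is the statement to be proved.

\begin{theorem}[Bukh, Goaoc, Hubard and Trager]\label{t:main}
  Let $k\ge3$ and $2\le d\le k+1$. For infinitely many $N$, there is a
  $k$-consistent set of lines in $\R^d$ with $k+1$ colors and no
  $(k+1)$-incidence, each color class of which is made of exactly $N$
  concurrent lines.
\end{theorem}

\noindent
This is the theorem of~\cite[Section~3]{BGHT}. It contains that
of~\cite[Section~2]{BGHT}, where the class sizes may vary between $N$ and
$3N$. We work in the plane until the last paragraph of this section.

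\paragraph{Construction.}

Choose $k-1$ distinct primes larger than $k$, and let $Q$ be their
product. An integer is \emph{admissible for color $0$} if none of the
chosen primes divides it. It is \emph{admissible for the colors
$1,\dots,k$} if exactly one of them does. Because the chosen primes
exceed $k$, we have:
\begin{itemize}
\item[$(*)$] if a chosen prime divides two terms of an arithmetic
  progression of integers $s_0,\dots,s_k$, then it divides the common
  difference, and hence every term.
\end{itemize}

Let $W_0,\dots,W_k$ be finite sets of positive integers, each meeting
every residue class modulo $Q$. For $w\in W_0\times\dots\times W_k$, put
\[ A(w)=\sum_{r=0}^k w_r, \qquad s_i(w)=\sum_{r=0}^k (r-i)\,w_r, \]
and let $\ell_i(w)$ be the line $y=s_i(w)\,x+i$. Define
\[ \Li_i=\{\ell_i(w) : s_i(w) \text{ is admissible for color } i\}. \]
The lines of $\Li_i$ are concurrent at $(0,i)$, and lines of different
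colors are distinct. Note that $\ell_i(w)$ does not depend on $w_i$.
Moreover $s_i(w)=s_0(w)-iA(w)$, so the lines
$\ell_0(w),\dots,\ell_k(w)$ all contain the point
$\bigl(1/A(w),\,s_0(w)/A(w)\bigr)$.

\paragraph{No $(k+1)$-incidence.}

Suppose that a point $(x,y)$ lies on a line of $\Li_i$, of slope $s_i$,
for every $i$. Then $x\ne0$, and the integers $s_i=(y-i)/x$ form an
arithmetic progression. Each of the $k$ terms $s_1,\dots,s_k$ is
divisible by one of the $k-1$ chosen primes, so some chosen prime divides
two of them. By $(*)$ it divides $s_0$, which is a contradiction.

\paragraph{$k$-consistency.}

Take a line $\ell_i(w)\in\Li_i$ and a color $j\ne i$ to be left out.
Write $A=A(w)$ and $s_t=s_t(w)$. By changing $w_i$ we can give $A$ any
residue modulo $Q$, without changing $s_i$ or the line. It suffices to
find a residue for which
\[ s_t=s_i-(t-i)A \]
is admissible for color $t$ whenever $t\ne j$: the lines $\ell_t(w)$ with
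$t\ne j$ then form the required incidence.

If $j=0$, take $A\equiv0 \pmod Q$. Then every $s_t$ is congruent to
$s_i$, which is admissible for the colors $1,\dots,k$.

If $j\ne0$, name the $k-1$ primes $p_t$, for
$t\in T=\{1,\dots,k\}\setminus\{j\}$. When $i\ne0$, do this so that $p_i$
is the one dividing $s_i$. Thus $p_t\nmid s_i$ for $t\ne i$. By the
Chinese remainder theorem we can arrange that
\[ (t-i)A\equiv s_i \pmod{p_t} \quad\text{for } t\in T\setminus\{i\},
   \qquad A\equiv1 \pmod{p_i} \quad\text{if } i\ne0. \]
Now each $p_t$ divides $s_t$ but not $A$, so by $(*)$ it divides no other
term. Hence $s_0$ is divisible by no chosen prime, and each $s_t$ with
$t\in T$ by exactly one.

\paragraph{Size.}

It remains to pick the sets $W_r$ so that the classes have equal sizes.
Let $n_r$ be the number of residues modulo $Q$ that are admissible for
color $r$, so that $1\le n_r\le Q$. Put $M=kQ^2+1$ and
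\[ W_r=\{uM^r : 1\le u\le n_rQ\}. \]
As $M\equiv1\pmod Q$, the set $W_r$ meets each residue class $n_r$ times.

The slope $s_i(w)$ determines $(w_r)_{r\ne i}$. Indeed, two tuples with
the same slope give a relation $\sum_{r\ne i}(r-i)(u_r-u_r')M^r=0$. Its
first nonzero coefficient would be a multiple of $M$, yet smaller than
$M$ in absolute value. Also, one of the $w_r$ has coefficient $\pm1$ in
$s_i(w)$, so the slopes are equidistributed modulo $Q$. Therefore
\[ |\Li_i|=\frac{n_i}{Q}\prod_{r\ne i}(n_rQ)=Q^{k-1}n_0n_1\cdots n_k. \]
This number does not depend on $i$, and it tends to infinity with $Q$.

\paragraph{Higher dimensions.}

Placing the plane inside $\R^d$ already proves the theorem as stated. To
get lines that span $\R^d$, put $c_r=(r,r^2,\dots,r^{d-1})$ and replace
$\ell_i(w)$ by
\begin{equation}\label{e:lift}
  \hat\ell_i(w)=\Bigl\{\Bigl(x,\ c_i+x\sum_{r=0}^k w_r(c_r-c_i)\Bigr) :
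  x\in\R\Bigr\},
\end{equation}
keeping the same selection rule. This line passes through $(0,c_i)$, does
not depend on $w_i$, and contains the point
$\bigl(1,\sum_r w_rc_r\bigr)/A(w)$. So the proof of $k$-consistency is
unchanged. Its projection to the first two coordinates is $\ell_i(w)$, so
there is no $(k+1)$-incidence, and the lines of color $i$ are again in
bijection with the selected tuples $(w_r)_{r\ne i}$. Finally, any $d$ of
the $k+1$ centers $(0,c_i)$ are affinely independent, by the Vandermonde
determinant. The centers thus span the hyperplane $x=0$, which contains
none of our lines. \qed

\section{More on the arithmetic examples}

Theorem~\ref{t:main} is now proved. We add three further properties of
the construction.

\paragraph{Number of lines.}

The special choice of the sets $W_r$ served only to equalize the class
sizes. The most economical choice gives far fewer lines.

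\begin{proposition}\label{p:few}
  For $k\ge3$ and $2\le d\le k+1$, there is a $k$-consistent set of
  $2^{O(dk\log k)}$ lines spanning $\R^d$, with $k+1$ concurrent color
  classes and no $(k+1)$-incidence.
\end{proposition}

\begin{proof}
  Use the lines~\eqref{e:lift} with $W_r=\{1,\dots,Q\}$ and the $k-1$
  smallest primes above $k$. These are among the first $2k$ primes.
  By Chebyshev's estimate the $n$th prime is $O(n\log n)$, so
  $Q=2^{O(k\log k)}$. No class is empty, since $s_i(w)$ takes every value
  modulo $Q$. A line of color $i$ is determined by the integers
  $\sum_r w_r(r^e-i^e)$ for $1\le e\le d-1$. Each of them ranges over an
  interval of length at most $(Q-1)k^{e+1}$, and so takes at most $Qk^d$
  values. Hence $|\Li_i|\le(Qk^d)^{d-1}$.
\end{proof}

\paragraph{Many incidences per line.}

In the random examples of~\cite{BGHT}, each line takes part in many
incidences for every choice of $k-1$ other colors. The same holds for the
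examples of Section~\ref{s:arith}. In the proof of $k$-consistency, $n_i$
elements of $W_i$ give $A$ the required residue. They yield $n_i$
distinct points of the line, since the first coordinate of such a point
is $1/A$. As there are at least two chosen primes, $n_i\ge p-1$, where
$p$ is the smallest of them, and $p$ may be as large as we like.

\paragraph{Non-flat incidences.}

The $k$-incidences of~\cite{BGHT} are non-flat, meaning that their lines
span an affine subspace of dimension at least $\min(k,d)$. So are those
of the lines~\eqref{e:lift}. A $k$-incidence occurs at a point outside
the hyperplane $x=0$. Its lines join that point to $k$ centers, which
span a subspace of dimension $\min(k,d)-1$ of the hyperplane.

\end{document}
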